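\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\MSO}{\mathbf{MSO}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\Pred}{\mathrm{Pred}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}

\title{Finite-Memory Synthesis\\ with Uniformly Recurrent Monadic Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study Church's synthesis problem with a monadic parameter $P$: given an $\MSO$ specification that mentions $P$, is it realized by a finite-state machine that reads $P$ along with its input?
Rabinovich solved this problem for ultimately periodic predicates and for a class of sparse ones.
We consider uniformly recurrent predicates of zero entropy, and show that for each of them the problem is Turing equivalent to a question of word combinatorics, which we call the \emph{fork problem}.

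We give three applications.
The first is that finite-memory synthesis is decidable for a Sturmian predicate, and more generally for a dendric one, exactly when the predicate is computable.
The second is that it is decidable for every uniformly recurrent morphic predicate, such as the Thue--Morse word.
The third is that an algorithm for all morphic predicates would decide a modular form of the Skolem problem.
\end{abstract}

\section{Introduction}
Church's problem asks to turn a specification of a relation between infinite input and output words into a machine that produces the output on line.
In 1969, B\"uchi and Landweber~\cite{BL69} solved it for specifications in Monadic Second-Order Logic ($\MSO$) over $(\N,<)$.
They showed that realizability is decidable and that finite-state machines suffice.

\subsection{Synthesis with a Monadic Predicate}
Since the work of Elgot and Rabin~\cite{ER66} in 1966, many predicates $P$ have been found for which $(\N,<,P)$ has a decidable $\MSO$ theory.
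They fall into three main families.
Elgot and Rabin treated sparse predicates, such as the factorials and the squares.
In 1984, Semenov~\cite{Semenov84} treated the uniformly recurrent predicates, and in 2002 Carton and Thomas~\cite{CT02} treated the morphic ones.

In 2007, Rabinovich~\cite{Rabinovich07} introduced Church's problem with a parameter $P$.
If arbitrary strategies are allowed, he showed that it is decidable exactly when the theory of $P$ is.
Finite-state machines behave differently: as soon as $P$ is not ultimately periodic, there are games in which neither player has a finite-state winning strategy, even with access to $P$.
Whether such a strategy exists is therefore a separate decision problem, Problem~4 of~\cite{Rabinovich07}, called \emph{finite-memory synthesis}.
This raises the following question:
\begin{center}
\emph{For which predicates $P$ is finite-memory synthesis decidable?}
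\end{center}
In 2012, Rabinovich~\cite{Rabinovich12} proved decidability for a large class of sparse predicates, which corresponds to the first family.
Other works use strategies with a higher-order pushdown store~\cite{HST09}, or obtain finite memory for specifications of a restricted shape~\cite{KNPS26}.
To our knowledge, the question was open for every aperiodic uniformly recurrent predicate, including the Thue--Morse and Fibonacci words.

\subsection{Forks}
A finite-state machine cannot look ahead in $P$, and may be unable to tell what comes next.
A \emph{fork} records such a situation.
It consists of a regular language $L$ and a finite set $V$ of words, such that after some prefixes in $L$, no bounded window on the past rules out any continuation in $V$.

Our first contribution is to show that forks are the only information needed.
If $P$ is uniformly recurrent and has zero entropy, then finite-memory synthesis for $P$ is Turing equivalent to recognizing the forks of $P$.
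The proof has two steps:
\begin{itemize}
	\item A finite-state machine exists if, and only if, the system wins one game in an infinite sequence of finite games, where the opponent may replace $P$ by any word that looks like $P$ locally.
	\item From the forks, one computes a game in this sequence beyond which the winner no longer changes.
\end{itemize}

\subsection{Predicates from Word Combinatorics}
Our second contribution is to solve the fork problem for two classical classes: the computable dendric words, which include all computable Sturmian words, and the uniformly recurrent morphic words.
This settles Rabinovich's problem for both classes.

We do not settle it for words of positive entropy, nor for morphic words that are not uniformly recurrent.
For the latter, our third contribution exhibits an arithmetic obstacle.
An algorithm for all morphic words would decide whether a linear recurrence sequence vanishes infinitely often modulo every integer.

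\subsection{Outline}
Section~\ref{sec:approx} defines the problem and the sequence of finite games.
Section~\ref{sec:forks} proves the equivalence with the fork problem.
Section~\ref{sec:applications} contains the three applications.

\section{Approximating the Predicate}
\label{sec:approx}
In this section, we characterize finite-memory synthesis by finite parity games.

\subsection{Predicates and Machines}
We treat a predicate as an infinite word $P \in A^\omega$ in which every letter of the finite alphabet $A$ occurs.
We write $P[i,j)$ for $P(i) \cdots P(j-1)$, $\Fac$ for the set of finite factors of $P$, and $\Fac_n$ for those of length $n$.
The word $P$ is \emph{uniformly recurrent} if each factor occurs in every sufficiently long factor.
It has \emph{zero entropy} if $\log |\Fac_n| = o(n)$.

A \emph{specification} is an $\MSO$ formula $\varphi(P,X,Y)$, where $X \in I^\omega$ is the input and $Y \in O^\omega$ the output.
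Equivalently, it is a deterministic parity automaton $\A$ over $A \times I \times O$.
Its set of states is $Q$, its transitions have priorities in $\set{0,\ldots,d}$, and it accepts if the largest priority seen infinitely often is even.

A \emph{machine} is a finite Mealy automaton which at time $t$ reads $(P(t),X(t))$ and writes $Y(t)$.
It \emph{realizes} $\A$ with $P$ if $\A$ accepts $(P,X,Y)$ for every $X$.
The \emph{finite-memory synthesis problem} for $P$ is to decide, given $\A$, whether such a machine exists.
All our algorithms also construct one when it does.

Until the end of Section~\ref{sec:forks}, the word $P$ is uniformly recurrent.

\subsection{Automata on Histories}
An \emph{$n$-history} is a finite or infinite word that starts with $P[0,n)$ and whose factors of length $n+1$ all belong to $\Fac$.
Every $(n+1)$-history is an $n$-history, and so is every prefix of $P$ of length at least $n$.

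The \emph{Rauzy graph} $R_n$ has the vertex set $\Fac_n$.
It has an edge $w \xrightarrow{a} w'$ whenever $wa \in \Fac$ and $w'$ is a suffix of $wa$.
It is strongly connected, and $n$-histories correspond to its paths from $P[0,n)$.

Let $\D$ be a complete deterministic automaton over $A$, with set of states $K$ and initial state $k_0$.
A finite $n$-history $p$ \emph{reaches} the pair $(w,k_0 \cdot p)$, where $w$ is its suffix of length $n$.
The pairs reached in this way are the vertices of a graph $\Gamma_n$, with an edge from $(w,k)$ to $(w',k \cdot a)$ for each edge $w \xrightarrow{a} w'$ of $R_n$.
We write $\Gamma_n(w)$ for the set of states $k$ such that $(w,k)$ is a vertex.

The \emph{rank} of a word $u$ is $|K \cdot u|$.
It cannot increase when $u$ is extended on either side.
Let $\rho$ be the least rank of a factor.
By uniform recurrence there is a least $r(\D) \ge 1$ such that all factors of length at least $r(\D)$ have rank $\rho$.

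The next two lemmas are a form of Semenov's analysis of automata on uniformly recurrent words~\cite{Semenov84,MSU03}; see also~\cite{BGNPP24} for group automata.
We prove the statements that we need.

\begin{lemma}\label{lem:connected}
For $n \ge r(\D)$, the graph $\Gamma_n$ is strongly connected, and all the sets $\Gamma_n(w)$ have the same size $\kappa_n$.
If $w \in \Fac_n$ is a suffix of $w' \in \Fac_{n'}$, then $\Gamma_{n'}(w') \subseteq \Gamma_n(w)$.
\end{lemma}

\begin{proof}
Consider an edge $w \xrightarrow{a} w'$ of $R_n$.
We have $K \cdot wa \subseteq K \cdot w'$, and the words $w$, $wa$ and $w'$ have rank $\rho$.
Hence $a$ maps $K \cdot w$ bijectively onto $K \cdot w'$.
The edge lies on a cycle of $R_n$, whose label permutes $K \cdot w$, so some power of this label acts on $K \cdot w$ as the identity.
As $\Gamma_n(w) \subseteq K \cdot w$, every edge of $\Gamma_n$ lies on a cycle.
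All vertices are accessible from the one reached by $P[0,n)$, so $\Gamma_n$ is strongly connected.

Moreover, $a$ maps $\Gamma_n(w)$ injectively into $\Gamma_n(w')$.
Since $R_n$ is strongly connected, these sets all have the same size.
The last claim holds because $n'$-histories are $n$-histories.
\qed
\end{proof}

The sequence $\kappa_n$ is thus non-increasing.
We call its limit $\kappa(\D)$ the \emph{degree} of $\D$.

\begin{lemma}\label{lem:shadow}
For all sufficiently large $n$:
\begin{enumerate}
	\item[(1)] every vertex of $\Gamma_n$ is reached by infinitely many prefixes of $P$;
	\item[(2)] on every infinite $n$-history, $\D$ uses infinitely often the same transitions as on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the run of $\D$ on $P$ as an infinite word of transitions.
As for any infinite word, there is a uniformly recurrent word $W$ all of whose factors occur infinitely often in this run.
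The labels of the factors of $W$ belong to $\Fac$, and by uniform recurrence of $P$ they exhaust $\Fac$.

For a non-empty $w \in \Fac$, let $E(w) \neq \emptyset$ be the set of end states of the factors of $W$ labelled $w$.
We have $E(aw) \subseteq E(w)$ and $E(wa) \subseteq E(w) \cdot a$, so $|E(w)|$ cannot increase when $w$ is extended.
Hence there is $m \ge r(\D)$ such that $|E(w)|$ takes its least value on all factors of length at least $m$.

Let $n \ge m$.
For an edge $w \xrightarrow{a} w'$ of $R_n$, comparing sizes gives $E(w) \cdot a = E(wa) = E(w')$.
The pairs $(w,k)$ with $k \in E(w)$ are reached by infinitely many prefixes of $P$, and we have just seen that they are closed under the edges of $\Gamma_n$.
By Lemma~\ref{lem:connected}, they are all the vertices.
This proves~(1).

For~(2), choose $\ell$ such that every factor of $W$ of length $\ell$ contains all the transitions of $W$, and let $n \ge m + \ell$.
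Consider an infinite $n$-history and a time $t \ge n$.
Let $w$ be the $m$ letters before $t$, let $v$ be the next $\ell$ letters, and let $k$ be the state at time $t$.
Then $wv \in \Fac$ and $k \in \Gamma_m(w) = E(w)$.

Look at the factors of $W$ labelled $wv$.
Their states after $w$ form a subset of $E(w)$ which $v$ maps onto $E(wv)$.
As $|E(wv)| = |E(w)|$, this subset is $E(w)$, so it contains $k$.
Therefore the $\ell$ transitions following time $t$ form a factor of $W$.
The transitions used infinitely often are thus exactly those of $W$, and this applies to $P$ as well.
\qed
\end{proof}

\subsection{A Sequence of Finite Games}
Fix a specification $\A$.
In each round of the game $G_n$, Adam chooses a letter of $A$ and a letter of $I$, and Eve answers with a letter of $O$.
Adam's letters in $A$ must form an infinite $n$-history.
Eve wins if $\A$ accepts the play.
This is a finite parity game, whose positions store a state of $\A$ and the last (at most $n$) letters in $A$.
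If Eve wins $G_n$, then she wins $G_{n+1}$.

\begin{proposition}\label{prop:games}
Some machine realizes $\A$ with $P$ if, and only if, Eve wins $G_n$ for some $n$.
\end{proposition}

\begin{proof}
If Eve wins $G_n$, she has a computable positional winning strategy~\cite{EJ91}.
It is implemented by a machine, which realizes $\A$ with $P$ because $P$ is an $n$-history.

For the converse, we fix the machine and let the predicate vary, as in the substitution property of Fijalkow and Paperman~\cite{FP17}.
The set of all $P' \in A^\omega$ with which the machine realizes $\A$ is $\MSO$-definable, so it is recognized by a deterministic parity automaton.
It contains $P$.
By Lemma~\ref{lem:shadow}(2), it contains all infinite $n$-histories for some $n$, and the machine wins $G_n$.
\qed
\end{proof}

Proposition~\ref{prop:games} gives only a semi-algorithm.
It remains to know when to stop.

\section{The Fork Problem}
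\label{sec:forks}
In this section, we show that forks determine how far the sequence of games has to be explored.

\begin{definition}[Fork]
Let $L \subseteq A^*$ be regular and $V \subseteq A^*$ be finite and non-empty.
The pair $(L,V)$ is a \emph{fork} of $P$ if for every $n$, some prefix of $P$ that belongs to $L$ has a suffix $w$ of length $n$ with $wV \subseteq \Fac$.
The \emph{fork problem} for $P$ is to decide whether a given pair is a fork.
\end{definition}

If the condition holds for some $n$, then it holds for all smaller ones.

\begin{example}
Let $P = 01101001\cdots$ be the Thue--Morse word.
The pair $(A^*,\set{0,1})$ is a fork, because $P$ is not ultimately periodic.
If $L$ is the set of words of odd length, then $(L,\set{0,1})$ is not a fork.
Indeed, a factor of length $5$ determines the parity of its position, and $P(2i+1) \neq P(2i)$ for all $i$.
\end{example}

\begin{theorem}\label{thm:main}
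Let $P$ be uniformly recurrent and of zero entropy.
Finite-memory synthesis for $P$ and the fork problem for $P$ are Turing equivalent, by reductions that do not depend on $P$.
\end{theorem}

We prove the two reductions in turn, starting with the easier one.

\subsection{Forks as Specifications}
The specification $\Pred(L,V)$ has a one-letter input alphabet and the output alphabet $V$.
It requires that for all but finitely many $t$ with $P[0,t+1) \in L$, the word $Y(t)$ is not a prefix of $P(t+1)P(t+2)\cdots$.
In other words, Eve has to name a continuation that does not occur.
The following lemma does not use the assumption on entropy.

\begin{lemma}\label{lem:prediction}
Some machine realizes $\Pred(L,V)$ with $P$ if, and only if, $(L,V)$ is not a fork.
\end{lemma}

\begin{proof}
Suppose that the definition of a fork fails for $n$.
The machine stores the word $w$ formed by the last $n$ letters, and names some $v \in V$ with $wv \notin \Fac$ whenever there is one.

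Suppose now that $(L,V)$ is a fork.
Let $\D$ recognize $L$ and let $n \ge r(\D)$.
Then $\Gamma_n$ has a vertex $(w,k)$ with $k$ accepting and $wV \subseteq \Fac$.
By Lemma~\ref{lem:connected}, Adam can return to this vertex infinitely often, and each time he continues with the word named by Eve.
He wins $G_n$ for all large $n$, and Proposition~\ref{prop:games} concludes.
\qed
\end{proof}

\subsection{Types and Forced Words}
We turn to the other reduction, and fix a specification $\A$.
The main idea is to simulate a large game inside a small one.
Whenever Adam is forced to play a certain word $c$ in the small game, Eve imagines that he plays a much longer word in the large game.
This longer word has the same effect on $\A$, and leads to a place where Adam has all the options that he has in the small game.

To compare effects we use types of finite games, in the manner of the composition method~\cite{RT07}.
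For $u \in A^*$ and $q \in Q$, consider the game of $|u|$ rounds from $q$ in which Adam's letters in $A$ are those of $u$.
Its \emph{outcome} is the pair formed by the last state and the largest priority seen, the latter being $0$ if $u$ is empty.
The \emph{type} $\mu(u)$ is the set of pairs $(q,T)$, with $T \subseteq Q \times \set{0,\ldots,d}$, such that Eve can force an outcome in $T$.

Eve can force $T$ on $uv$ exactly when she can force on $u$ an outcome $(q',e)$ from which she can force on $v$ an outcome $(q'',e')$ with $(q'',\max(e,e')) \in T$.
So $\mu(uv)$ is determined by $\mu(u)$ and $\mu(v)$, and $\mu$ is a computable morphism onto a finite monoid $M$.
For the rest of this section, $\D$ is the automaton with set of states $M$ which is in state $\mu(p)$ after reading $p$.

Fix a non-empty factor $c$ for which the ideal $M \mu(c) M$ has the least size among all factors.

\begin{lemma}[Cancellation Lemma]\label{lem:cancel}
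Assume that $\Gamma_m$ is strongly connected and that $pc$ is an $m$-history.
If $s$ starts with $c$ and $\mu(ps) = \mu(pc)$, then $\mu(s) = \mu(c)$.
\end{lemma}

\begin{proof}
Some factor $g$ contains both $c$ and $P[0,m)$.
By minimality, $\mu(g)$ and $\mu(c)$ generate the same ideal, so $\mu(c) \in M \mu(P[0,m)) M$.
By strong connectivity, $\mu(P[0,m)) = \mu(pcy)$ for some word $y$.
Hence $\mu(c) = x \mu(p) \mu(c) x'$ for some $x,x' \in M$.

Let $e = (x\mu(p))^j$ be an idempotent power, with $j \ge 1$.
Then $\mu(c) = e \mu(c) x'^j$, so $e\mu(c) = \mu(c)$.
Since $s$ starts with $c$, we also have $e \mu(s) = \mu(s)$.
Finally $e \in M\mu(p)$, so the hypothesis gives $e\mu(s) = e\mu(c)$.
\qed
\end{proof}

The next lemma is the only place where entropy is used.

\begin{lemma}\label{lem:forced}
There is a non-empty factor $u$ such that $c$ is the only word of length $|c|$ with $uc \in \Fac$.
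\end{lemma}

\begin{proof}
Choose $h$ such that every factor of length $h$ contains $c$.
If every non-empty factor had two right extensions by $h$ letters, we would have $|\Fac_{jh+1}| \ge 2^j$ for all $j$, contradicting zero entropy.
So some non-empty factor $u'$ has a unique such extension $u' y c y'$.
Since every factor can be extended to the right, $u = u'y$ has the required property.
\qed
\end{proof}

Fix such a $u$.
Choose $N$ such that every factor of length $N$ contains $u$, and let $\ell = 2|c| + N$.
For $w \in \Fac_m$, let $V_m(w)$ be the set of labels of the paths of length $\ell$ from $w$ in $R_m$.
We say that $m \ge \ell + |u|$ is \emph{good} if:
\begin{enumerate}
	\item $P[0,m)$ ends with $u$,
	\item $\Gamma_m$ is strongly connected,
	\item for every vertex $(w,x)$ of $\Gamma_m$, the pair $(\mu^{-1}(x),V_m(w))$ is a fork.
\end{enumerate}

\begin{lemma}\label{lem:good}
A good integer exists, and one can be computed with an oracle for the fork problem.
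\end{lemma}

\begin{proof}
There are finitely many pairs $(\mu^{-1}(x),V)$ with $x \in M$ and $\emptyset \neq V \subseteq A^\ell$.
Choose $n$ such that the definition of a fork fails at $n$ for all those that are not forks.
Let $m \ge n + \ell$ be large, and let $(w,x)$ be a vertex of $\Gamma_m$.
By Lemma~\ref{lem:shadow}(1), it is reached by a prefix of $P$.
The suffix $w'$ of length $n$ of this prefix satisfies $w' V_m(w) \subseteq \Fac$, because $n + \ell \le m$.
So the third condition holds for all large $m$.
The second does too, by Lemma~\ref{lem:connected}, and the first holds infinitely often.

For the computation, we use three observations:
\begin{itemize}
	\item $v$ is a prefix of $P$ if, and only if, $(vA^*,\set{\varepsilon})$ is a fork;
	\item $v \in \Fac$ if, and only if, $(A^*,\set{v})$ is a fork;
	\item $x \in \mu(\Fac)$ if, and only if, $(A^*\mu^{-1}(x),\set{\varepsilon})$ is a fork.
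\end{itemize}
The oracle therefore lets us find $c$, $u$ and $N$, build the graphs $\Gamma_m$, and test each $m$ in turn.
\qed
\end{proof}

\subsection{The Simulation}

\begin{proposition}\label{prop:simulation}
Let $m$ be good.
If Eve wins $G_n$ for some $n$, then she wins $G_m$.
\end{proposition}

\begin{proof}
We may assume that $n \ge m$ and that $\Gamma_n$ is strongly connected.
Let $\sigma$ be a winning strategy for Eve in $G_n$.

We first divide each play of $G_m$ into blocks.
The first \emph{cut} comes after $m$ rounds.
Each later cut is the first moment, at least $|c|$ rounds after the previous cut, at which the history ends with $u$.
After a cut Adam must play $c$, by Lemma~\ref{lem:forced}.
The next $N$ letters contain $u$, so the block between two cuts is $cy$ with $|y| \le N$, and it is followed by $c$.
Consequently, if the history at a cut ends with $w \in \Fac_m$, then $cyc$ is a prefix of a word of $V_m(w)$.

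While playing $G_m$, Eve builds a \emph{shadow play} of $G_n$ consistent with $\sigma$.
At a cut, let $p$ and $\widehat{p}$ be the words over $A$ of the real play and of the shadow play.
She maintains the following invariant:
\begin{itemize}
	\item the two plays are in the same state of $\A$,
	\item $\mu(\widehat{p}) = \mu(p)$,
	\item $\widehat{p}c$ is a prefix of an $n$-history.
\end{itemize}
For the first $m$ rounds she follows $\sigma$, and the two plays coincide.
The invariant holds at the first cut, since $P[0,m)c$ is a prefix of $P$.

\medskip
Consider a cut at which the invariant holds.
Let $q$ be the common state, $w$ the suffix of length $m$ of $p$, and $V = V_m(w)$.
As $m$ is good, $(\mu^{-1}(\mu(p)),V)$ is a fork.
Hence $\Gamma_n$ has a vertex $(w',\mu(p))$ with $w'V \subseteq \Fac$.
By strong connectivity, $\widehat{p}c$ extends to an $n$-history $\widehat{p}cz$ that reaches this vertex.
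Thus
\begin{equation}\label{eq:pad}
\mu(\widehat{p}cz) = \mu(p) \quad \text{and} \quad \widehat{p}czv \text{ is an $n$-history for every } v \in V\enspace.
\end{equation}
Let $s = czc$.
Then $\mu(ps) = \mu(\widehat{p}cz)\mu(c) = \mu(pc)$, so $\mu(s) = \mu(c)$ by Lemma~\ref{lem:cancel}.

All words of $V$ start with $c$, so by~\eqref{eq:pad} Adam may play $s$ in the shadow play.
Let $T$ be the set of outcomes of these $|s|$ rounds, when Eve follows $\sigma$ and the inputs are arbitrary.
Then $(q,T) \in \mu(s) = \mu(c)$.
In the real play Adam is about to play $c$, so Eve can force an outcome in $T$ during the next $|c|$ rounds.
She does so, and extends the shadow play by a play on $s$ that is consistent with $\sigma$ and has the same outcome.

From then until the next cut, she copies Adam's moves into the shadow play and answers as $\sigma$ does.
These moves are legal by~\eqref{eq:pad}, because the letters played since the cut form a prefix of a word of $V$.
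If the block is $cy$, the two words become $pcy$ and $\widehat{p}sy$.
They have the same type, and the two plays are in the same state.
Moreover $\widehat{p}syc = \widehat{p}cz \cdot cyc$ is a prefix of an $n$-history, again by~\eqref{eq:pad}.
The invariant is restored.

\medskip
The two plays are now divided into corresponding non-empty blocks with the same largest priority.
Eve wins the shadow play, so she wins the real one.
\qed
\end{proof}

We can now prove Theorem~\ref{thm:main}.

\begin{proof}
Lemma~\ref{lem:prediction} reduces the fork problem to synthesis.
Conversely, given $\A$, compute a good $m$ by Lemma~\ref{lem:good} and solve the finite game $G_m$.
By Propositions~\ref{prop:games} and~\ref{prop:simulation}, a machine exists if, and only if, Eve wins $G_m$.
In that case her positional strategy provides one.
\qed
\end{proof}

\section{Applications}
\label{sec:applications}
In this section, we solve the fork problem for dendric words and for uniformly recurrent morphic words.
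We then show what happens for morphic words without uniform recurrence.

\subsection{Plain Forks and Degrees}
We first split the fork problem into two independent parts.
Call $V$ a \emph{plain fork} if $(A^*,V)$ is a fork.
Let $\X$ be the set of left-infinite words whose factors are all in $\Fac$.
By K\"onig's lemma, $V$ is a plain fork if, and only if, $zV \subseteq \X$ for some $z \in \X$.

\begin{lemma}\label{lem:split}
Let $P$ be uniformly recurrent.
From algorithms that decide the $\MSO$ theory of $P$, recognize plain forks, and compute $\kappa(\D)$ from $\D$, one obtains an algorithm for the fork problem.
\end{lemma}

\begin{proof}
Let $\D$ recognize $L$.
The theory tells us which words are factors and which transformations of $K$ they induce, so $r(\D)$ is computable.
Search for $n \ge r(\D)$ with $\kappa_n = \kappa(\D)$.
By Lemma~\ref{lem:connected}, we have $\Gamma_{n'}(w') = \Gamma_n(w)$ whenever $w \in \Fac_n$ is a suffix of $w' \in \Fac_{n'}$.

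We claim that $(L,V)$ is a fork if, and only if, $\Gamma_n$ has a vertex $(w,k)$ such that $k$ is accepting and $wV$ is a plain fork.
If $(L,V)$ is a fork, infinitely many of its witnesses, of unbounded lengths, reach the same vertex of $\Gamma_n$, and this vertex is as required.
Conversely, for every $n' \ge n$ there is $w' \in \Fac_{n'}$ ending with $w$ such that $w'V \subseteq \Fac$.
Then $(w',k)$ is a vertex of $\Gamma_{n'}$.
For large $n'$ it is reached by a prefix of $P$, by Lemma~\ref{lem:shadow}(1).
\qed
\end{proof}

To recognize plain forks, we may delete from $V$ every word that is a proper prefix of another one.
If a single word remains, we only have to test whether it is a factor.
We say that $V$ is \emph{reduced} if it has at least two words, none of which is a prefix of another.

A word $z \in \X$ is \emph{special} if $za,zb \in \X$ for two distinct letters $a$ and $b$.
Let $S(P)$ be the set of two-sided words whose factors are all in $\Fac$ and whose left half, formed by the negative positions, is special.

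\begin{lemma}\label{lem:special}
Let $P$ be uniformly recurrent with $|\Fac_n| = O(n)$.
Then $S(P)$ is finite.
If moreover $\Fac$ is decidable, then so is the set of plain forks.
\end{lemma}

\begin{proof}
If there are $j$ distinct special words, then $|\Fac_{n+1}| - |\Fac_n| \ge j$ for all large $n$.
So there are finitely many of them.

Let $z$ be special.
Then $P$ is not periodic, so by uniform recurrence $z$ is not periodic either, and the map $v \mapsto zv$ is injective.
The tree $\set{v \mid zv \in \X}$ therefore has finitely many branching nodes, hence finitely many infinite branches.
This shows that $S(P)$ is finite.

A two-sided word $x$ is in $S(P)$ exactly when, for all $n$, the word $x[-n,n)$ is a factor and $x[-n,0)$ has two right extensions by one letter.
If $\Fac$ is decidable, $S(P)$ is thus a finite $\Pi^0_1$ class, so all its members are computable.
Our algorithm stores programs for them, together with the list of pairs that share their left half.

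Write a reduced set as $V = rV'$, where $r$ is the longest common prefix.
It is a plain fork if, and only if, some special $z$ ends with $r$ and each $v \in V'$ starts the right half of a member of $S(P)$ with left half $z$.
This can be tested.
\qed
\end{proof}

\subsection{Sturmian and Dendric Predicates}
A uniformly recurrent word is \emph{dendric} if for every factor $w$, the bipartite graph with an edge $(a,b)$ for each $awb \in \Fac$ is a tree.
Sturmian words, Arnoux--Rauzy words and codings of regular interval exchanges are dendric.

A \emph{right return word} of a non-empty factor $w$ is a non-empty word $y$ such that $wy$ is a factor with exactly two occurrences of $w$, as a prefix and as a suffix.
We use the following results.
\begin{itemize}
	\item In a dendric word, $|\Fac_n| = (|A|-1)n+1$, and the right return words of each non-empty factor form a basis of the free group on $A$~\cite{BDDLPRR15}.
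	\item A uniformly recurrent word has a decidable $\MSO$ theory if it is computable and $\Fac$ is decidable~\cite{Semenov84,MSU03}.
\end{itemize}

\begin{theorem}\label{thm:dendric}
Let $P$ be dendric.
Finite-memory synthesis for $P$ is decidable if, and only if, $P$ is computable.
\end{theorem}

\begin{proof}
The word $P$ has zero entropy, so Theorem~\ref{thm:main} applies.
If the fork problem is decidable, then $P$ is computable, as observed in the proof of Lemma~\ref{lem:good}.

Assume that $P$ is computable.
Since $|\Fac_n|$ is known, $\Fac$ is decidable, and so is the theory of $P$.
By Lemmas~\ref{lem:split} and~\ref{lem:special}, it remains to compute the degree of an automaton $\D$.

Let $g = P[0,r(\D))$.
Every right return word of $g$ maps $K \cdot g$ into itself, and permutes it because $g$ has least rank.
These words form a basis, so this defines an action of the free group on $K \cdot g$.
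The orbit $\Omega$ of $k_0 \cdot g$ under this action is computable.
We show that $\kappa(\D) = |\Omega|$.

Let $n$ be large and let $w \in \Fac_n$ end with $g$.
By Lemma~\ref{lem:shadow}(1), each state of $\Gamma_n(w)$ is reached by a prefix of $P$ ending with $g$.
Such a prefix is $g$ followed by right return words of $g$, so $\Gamma_n(w) \subseteq \Omega$.

Each right return word of $w$ is a concatenation of right return words of $g$.
Its action as a group element is therefore its action in $\D$, and it maps $\Gamma_n(w)$ into itself.
The right return words of $w$ generate the free group, so the finite non-empty set $\Gamma_n(w)$ is invariant under the group.
Hence it equals $\Omega$.
\qed
\end{proof}

\subsection{Uniformly Recurrent Morphic Predicates}
A word is \emph{morphic} if it has the form $\phi(\theta^\omega(a))$, where $\theta$ and $\phi$ are morphisms and $\theta^\omega(a)$ is the infinite limit of the words $\theta^j(a)$.
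The presentation is \emph{primitive} if $\phi$ maps letters to letters and some power of $\theta$ maps every letter to a word containing all letters.
Durand~\cite{Durand13} proved that every uniformly recurrent morphic word has a primitive presentation.
Words with such a presentation are uniformly recurrent and satisfy $|\Fac_n| = O(n)$.

\begin{theorem}\label{thm:morphic}
Finite-memory synthesis is decidable for every uniformly recurrent morphic predicate $P$.
Furthermore, a single algorithm takes as input both the specification and a primitive presentation of $P$.
\end{theorem}

The theory of $P$ is decidable from the presentation~\cite{CT02}, and so is its periodicity~\cite{Durand12}.
If $P$ is periodic, then some $R_n$ is a single cycle and it suffices to solve $G_n$.
We assume from now on that $P$ is not periodic.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:split}, we have to compute degrees and to recognize plain forks, this time uniformly in $P$.

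We rely on derived sequences~\cite{Durand98}.
Cut $P$ before each occurrence of a non-empty prefix $u$, and number the distinct pieces $1,2,\ldots$ in order of appearance.
This writes $P = \Theta(\Delta)$, where $\Theta : B^* \to A^*$ is the \emph{return coding} of $u$ and $\Delta \in B^\omega$ is its \emph{derived sequence}.
The decomposition of $P$ into these pieces is unique.
Durand proved the following two facts~\cite{Durand98,Durand13}.
\begin{itemize}
	\item Let $f$ be a non-empty prefix of $\Delta$, with return coding $\tau$ and derived sequence $\Delta'$. Then $\Theta(f)u$ is a prefix of $P$, with return coding $\Theta\tau$ and derived sequence $\Delta'$.
	\item For our words $P$, one can choose $u$ and $f$ such that $\Delta' = \Delta$ and $\tau$ is primitive. In particular $\Delta = \tau^\omega(1)$.
\end{itemize}
Such $u$ and $f$ can be found by search: for each candidate we compute $\Theta$ and $\tau$, check that $\tau$ is a primitive substitution, and test whether $\Theta(\tau^\omega(1)) = P$.
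This last test is decidable~\cite{Durand12}.
We fix $u$, $f$, $\Theta$, $\tau$ and $\Delta$ for the next two lemmas.

\begin{lemma}\label{lem:morphic_degree}
The degree $\kappa(\D)$ is computable.
\end{lemma}

\begin{proof}
Let $u_0 = u$ and $u_{j+1} = \Theta\tau^j(f)\, u_j$.
By induction, $u_j$ has return coding $\Theta\tau^j$ and derived sequence $\Delta$.
By Lemma~\ref{lem:shadow}(1), for all large $j$ the degree is the size of
\[
E_j = \set{k_0 \cdot \Theta\tau^j(p)\, u_j \mid p \text{ is a prefix of } \Delta}\enspace.
\]
Let $t_j$ be the tuple of the transformations of $K$ induced by $u_j$ and by the words $\Theta\tau^j(b)$ for $b \in B$.
The set $E_j$ depends only on $t_j$, and is computable from it because $\Delta$ has a decidable theory.
The tuple $t_{j+1}$ is a computable function of $t_j$, and there are finitely many tuples.
So we can find $i < j$ with $t_i = t_j$.
The value $|E_i|$ then recurs infinitely often, so it is $\kappa(\D)$.
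\qed
\end{proof}

The next proof uses the fact that a primitive substitution permutes its asymptotic orbits, an idea from the work of Barge and Diamond~\cite{BD01}.

\begin{lemma}\label{lem:morphic_forks}
It is decidable whether a reduced set $V$ is a plain fork.
\end{lemma}

\begin{proof}
The sets that are not plain forks can be enumerated, since $\Fac$ is decidable.
We show that the plain forks are the sets that have a \emph{certificate}, so that they can be enumerated too.
A certificate consists of an integer $e \ge 1$, words $\alpha \in B^+$ and $r \in A^*$, and a factor $t_v$ of $\Delta$ for each $v \in V$, such that
\[
\tau^e(t_v) \text{ starts with } \alpha t_v \qquad \text{and} \qquad \Theta(t_v) \text{ starts with } rv\enspace.
\]

Given a certificate, let $\alpha_1 = \alpha$ and $\alpha_{j+1} = \tau^e(\alpha_j)\alpha$.
By induction, $\alpha_j t_v$ is a factor of $\Delta$.
So $\Theta(\alpha_j) r V \subseteq \Fac$ for all $j$, and $V$ is a plain fork.

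\medskip
Conversely, let $zV \subseteq \X$.
For each $v \in V$, extend $zv$ to a two-sided word whose factors are in $\Fac$, and cut it before each occurrence of $u$.
The cuts lying at least $|u|$ letters before the end of $z$ do not depend on $v$.
Take one of them as the origin, and let $r'$ be the part of $z$ after it.
We obtain two-sided words $d_v$ over $B$, whose factors are factors of $\Delta$.
They have a common left half $d$, and $\Theta(d_v[0,\infty))$ starts with $r'v$.
They are not all equal, because $V$ is reduced.

Among the two-sided words whose factors are factors of $\Delta$, call a word \emph{branching} if it agrees with a different one on a left half-line.
Every $d_v$ is branching.
A branching word is a shift of a member of $S(\Delta)$, so by Lemma~\ref{lem:special} there are finitely many up to shift.

Apply $\tau$ to two-sided words, with the image of position $0$ starting at position $0$.
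A word is recovered from its image by cutting before the occurrences of $f$.
Hence $\tau$ maps branching words to branching words and is injective on shift classes, so it permutes the finitely many branching classes.
We can thus choose $e$ such that $|\tau^e(b)| \ge 2$ for all $b \in B$, and
\[
\tau^e(d_v)(i) = d_v(i + j_v) \quad \text{for all } i \in \mathbb{Z}\enspace,
\]
for suitable integers $j_v$.
The words $\tau^e(d_v)$ share their left half.
If two of the $j_v$ were different, $d$ would be periodic on a left half-line, which is impossible since $\Delta$ is uniformly recurrent and not periodic.
Let $j$ be their common value.

Take $n > |j|$ so large that $\Theta(d_v[0,n))$ starts with $r'v$ for every $v$, and let $t_v = d_v[-n,n)$.
Then $\tau^e(t_v) = d_v[j-h,j+h_v)$, where $h = |\tau^e(d[-n,0))|$ and $h_v = |\tau^e(d_v[0,n))|$ are at least $2n$.
So $\tau^e(t_v)$ starts with $\alpha t_v$, for the non-empty word $\alpha = d[j-h,-n)$.
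Together with $r = \Theta(d[-n,0))\,r'$, this is a certificate.
\qed
\end{proof}

Theorem~\ref{thm:morphic} follows from Lemmas~\ref{lem:morphic_degree} and~\ref{lem:morphic_forks}.

\subsection{Morphic Predicates without Uniform Recurrence}
The algorithm of Carton and Thomas for the $\MSO$ theory works for all morphic words.
We show that extending Theorem~\ref{thm:morphic} this far requires solving the following problem:
\begin{center}
\emph{Given an integer linear recurrence sequence $(s_k)$,\\ is there an $m \ge 1$ that divides only finitely many of its terms?}
\end{center}
This is a modular form of the Skolem problem, of the kind that appears in the exponential local-global principle (see~\cite{LLNOPW22}).
We know of no algorithm for it.

\begin{theorem}\label{thm:skolem}
This problem reduces to finite-memory synthesis for one fixed specification, with a morphic predicate given as input.
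\end{theorem}

\begin{proof}
Separating the positive and negative entries in a matrix representation, we write $s_k = x_k - y_k$.
Here $x_k$ and $y_k$ have the form $\lambda H^k \gamma$, for matrices and vectors with entries in $\N$.
Adding $k$ to both, we may assume that $x_k,y_k \ge k$.
Over $A = \set{\#,0,1,a,b}$, define
\[
g_k = 0^{x_k} 1 0^{y_k} a, \qquad h_k = 0^k 1 0^k b, \qquad Z_0 = \#, \qquad Z_{k+1} = Z_k\, g_k\, Z_k\, h_k\, Z_k\enspace,
\]
and let $P$ be the limit of the words $Z_k$.

The matrix representations give morphisms $\theta$ and $\phi$, fixing $1$, $a$ and $b$, and words $g$ and $h$ such that $g_k = \phi(\theta^k(g))$ and $h_k = \phi(\theta^k(h))$.
Adding a letter $Z$ with $\theta(Z) = ZgZhZ$ and $\phi(Z) = \#$ shows that $P$ is effectively morphic.
We have $P = \# e_1 \# e_2 \cdots$, where $e_i = g_k$ if $i \equiv 3^k \pmod{3^{k+1}}$ and $e_i = h_k$ if $i \equiv 2 \cdot 3^k \pmod{3^{k+1}}$.
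The specification is $\Pred(A^*,\set{a,b})$: after each letter, Eve names $a$ or $b$, and from some time on the next letter must differ from it.

\medskip
Assume that $m$ divides no $s_k$ with $k \ge k_1$.
The machine counts the letters $\#$ modulo $3^{k_1}$.
Inside a block $e_i$ with $3^{k_1} \nmid i$, it knows the last letter of the block and names the other one.
Inside any other block, it names $a$ when the two runs of zeros read so far have congruent lengths modulo $m$, and $b$ otherwise.
It never names the next letter.

\medskip
Assume now that every $m$ divides infinitely many terms, and that some machine realizes the specification.
We may suppose that its state determines its last output.
Choose $m$ such that, for large $i$, the action of $0^i$ on its states depends only on $i$ modulo $m$.

Replace each word $\# e_i$ by the single letter $(\delta,o)$, where $o \in \set{a,b}$ is its last letter and $\delta$ is the action of the rest of the word.
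This gives a word $P'$ over a finite alphabet.
It is the limit of the words defined by $Z'_0 = \varepsilon$ and $Z'_{k+1} = Z'_k\, g'_k\, Z'_k\, h'_k\, Z'_k$, where $g'_k$ and $h'_k$ are the letters replacing $\#g_k$ and $\#h_k$.
For each $k$, the word $P'$ consists of copies of $Z'_k$ separated by single letters, so it is uniformly recurrent.

There is a residue $i$ such that $x_k \equiv y_k \equiv i \pmod m$ for infinitely many $k$.
Hence there is $\delta$ such that $g'_k = (\delta,a)$ for infinitely many $k$, and $h'_k = (\delta,b)$ for all large $k \equiv i \pmod m$.
Since $Z'_k$ is a suffix of $Z'_{k+1}$, the set $V = \set{(\delta,a),(\delta,b)}$ is a plain fork of $P'$.

On the other hand, a machine reading $P'$ can simulate the given one.
When the simulated state is $q$, let it name $(\delta,o)$, where $o$ is the output attached to the state $\delta(q)$.
From some time on, the letter named is never the next letter of $P'$.
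This contradicts Lemma~\ref{lem:prediction} applied to $P'$.
\qed
\end{proof}

\end{document}
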